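\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[A Tensor Product Theorem for Tilting Modules]{A Tensor Product Theorem for Tilting Modules in All Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donkin's Tilting Module Conjecture, which implies his tensor product formula for tilting modules, is false in general. We prove corrected forms of both, for every root system and every prime. In particular, the validity of the conjecture at a $p^r$-restricted weight depends only on its $s$ leading $p$-adic digits, where $p^s\ge h-1$. The same is true of the conjecture that $\St_r\otimes L(\lambda)$ is tilting. For $SL_n$ we obtain a sharper theorem, whose hypothesis weakens as $p$ grows from $h-1$ and disappears at the classical bound $2h-2$.
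\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $G$ is a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with maximal torus $T$, Frobenius kernels $G_r$, and Coxeter number $h$. We write $X(T)_+$ for the dominant weights and $X_r(T)$ for the $p^r$-restricted ones. The simple, induced and indecomposable tilting modules of highest weight $\nu$ are $L(\nu)$, $\nabla(\nu)$ and $T(\nu)$, and $\St_r=L((p^r-1)\rho)$. For $\lambda\in X_r(T)$, let $\widehat{Q}_r(\lambda)$ be the injective hull of $L(\lambda)$ over $G_rT$, and put
$$\hat\lambda=2(p^r-1)\rho+w_0\lambda,\qquad T_r(\lambda)=T(\hat\lambda).$$
The module $T_r(\lambda)$ has a unique submodule isomorphic to $L(\lambda)$. We will be concerned with four statements about a fixed weight $\lambda\in X_r(T)$.

\vspace{0.1in}
\noindent\textbf{(D1):} $T_r(\lambda)\cong\widehat{Q}_r(\lambda)$ over $G_rT$.

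\vspace{0.04in}
\noindent\textbf{(D2):} $T(\hat\lambda+p^r\nu)\cong T_r(\lambda)\otimes T(\nu)^{(r)}$ for all $\nu\in X(T)_+$.

\vspace{0.04in}
\noindent\textbf{(D3):} $\St_r\otimes L(\lambda)$ is tilting.

\vspace{0.04in}
\noindent\textbf{(D4):} The inclusion $\St_r\otimes L(\lambda)\to\St_r\otimes T_r(\lambda)$ splits over $G$.
\vspace{0.1in}

Donkin's Tilting Module Conjecture asserts \textbf{(D1)} for all $\lambda$. Its main application is that \textbf{(D1)} implies \textbf{(D2)}, the analogue for tilting modules of Steinberg's tensor product theorem \cite{D}. By work of Andersen \cite{A}, \textbf{(D3)} for all $\lambda$ is equivalent to one direction of Donkin's Good $(p,r)$-Filtration Conjecture. Kildetoft and Nakano \cite{KN} deduced \textbf{(D3)} from the Tilting Module Conjecture, and Sobaje \cite{So1} proved that the latter is equivalent to \textbf{(D4)} holding for all $\lambda$.

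All four statements are true when $p\ge 2h-2$ \cite[II.11.11, II.E.9]{J}, and Bendel, Nakano, Pillen and Sobaje lowered this bound to $2h-4$ \cite{BNPS4}. The same authors found counterexamples to \textbf{(D1)} in every type other than $A_n$ and $B_2$ \cite{BNPS2,BNPS3}; see \cite{BNPS5} for a survey. One would therefore like to know what takes the place of \textbf{(D1)} and \textbf{(D2)} when $p$ is arbitrary.

\subsection{}
Fix an integer $s\ge1$ such that
$$p^s\ge h-1.$$
Thus we may take $s=1$ whenever $p\ge h-1$. Our first theorem says that the tensor product formula becomes true once $T_r(\lambda)$ is replaced by $\widehat{Q}_r(\lambda)$ and $\nu$ is kept a bounded distance from the walls. No $G$-structure on $\widehat{Q}_r(\lambda)$ is assumed.

\begin{theorem}\label{A}
Let $r\ge1$, $\lambda\in X_r(T)$, and $\nu\in(p^s-1)\rho+X(T)_+$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $G_r$-socle of $T(\hat\lambda+p^r\nu)$ is the $G$-module $L(\lambda)\otimes T(\nu)^{(r)}$, and
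$$T(\hat\lambda+p^r\nu)\cong\widehat{Q}_r(\lambda)\otimes T(\nu)^{(r)}\quad\text{over }G_rT.$$
\item Each $G_r$-socle layer of $T(\hat\lambda+p^r\nu)$ is a direct sum of $G$-modules $L(\mu)\otimes Y^{(r)}$, with $\mu\in X_r(T)$ and $Y$ tilting.
\item Up to isomorphism, $T(\hat\lambda+p^r\nu)$ is the only $G$-module that is injective over $G_r$ and has $G_r$-socle $L(\lambda)\otimes T(\nu)^{(r)}$.
\end{enumerate}
\end{theorem}

The theorem covers every highest weight in $(p^{r+s}-1)\rho+X(T)_+$. It also locates the failure of the original conjectures. One might expect \textbf{(D1)} to fail at $\lambda$ as soon as it fails at one of the $p$-adic digits of $\lambda$. In fact the lower digits play no role.

\begin{theorem}\label{B}
Let $r>s$, and write $\lambda\in X_r(T)$ as $\lambda'+p^{r-s}\lambda''$ with $\lambda'\in X_{r-s}(T)$ and $\lambda''\in X_s(T)$. Each of \textup{\textbf{(D1)}--\textbf{(D4)}} holds for $\lambda\in X_r(T)$ if and only if it holds for $\lambda''\in X_s(T)$. Moreover, as $G$-modules,
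$$\soc_{G_r}T_r(\lambda)\cong L(\lambda')\otimes\bigl(\soc_{G_s}T_s(\lambda'')\bigr)^{(r-s)}.$$
\end{theorem}

The $G_r$-decompositions of the modules $T_r(\lambda)$, for all $r>s$, are therefore determined by the finitely many with $r=s$.

In type $A$ it is enough to keep $\nu$ away from some of the walls. We number the simple roots $\alpha_1,\dots,\alpha_{n-1}$ of $SL_n$ in the usual way.

\begin{theorem}\label{C}
Let $G=SL_n$ and $p\ge n-1$, and put $b=p-n+2$. The conclusion of Theorem \ref{A}\textup{(a)} holds for all $r\ge1$, all $\lambda\in X_r(T)$, and all $\nu\in X(T)_+$ such that
$$\langle\nu,\alpha_j^\vee\rangle\ge n-2\qquad\text{whenever } 1\le j<n \text{ and } b\mid j.$$
\end{theorem}

For $p\ge \frac32n-2$ this constrains at most one coordinate of $\nu$. For $p\ge2n-2$ it constrains none, and we recover the classical theorem. Proposition \ref{typeA} and Theorem \ref{general} together give a version for all $p$.

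\subsection{}
The case $\nu=(p^s-1)\rho$ of Theorem \ref{A}(a) says that a tilting module whose highest weight is close to $(p^{r+s}-1)\rho$ is indecomposable over $G_{r+s}$. Results of that kind are known, and the closest earlier work is Sobaje's use of higher Steinberg weights to obtain simple characters from tilting characters for all $p$ \cite{So2}. The lifting to $G$ of a direct sum of copies of a projective indecomposable $G_r$-module was studied by Parshall and Scott \cite{PS}. Lemma \ref{St} is also known (cf. \cite{KN,BNPS1}), and tensoring with a Steinberg module in order to split morphisms is a familiar device, used for instance in \cite{BEO}. What is added here is the treatment of a whole tensor ideal of weights $\nu$, the uniqueness statement, the reduction to leading digits, and the larger ideals in type $A$.

These results fall short of a classification of the weights satisfying \textbf{(D1)}. We do not determine what happens in the leading digits, and so we do not settle the conjecture in \cite{BNPS5} that \textbf{(D1)} always holds for $p\ge h$. We also do not show that our value of $s$ is optimal.

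\section{Preliminaries}

\subsection{}\label{facts}
Unexplained notation is that of \cite{J}, and all modules are finite dimensional. Let $\alpha_0$ be the highest short root, so that $\langle\rho,\alpha_0^\vee\rangle=h-1$. Pairing with $\alpha_0^\vee$ preserves the order $\le$ on weights. For $\lambda\in X_r(T)$ put $\lambda^0=(p^r-1)\rho+w_0\lambda$. The map $\lambda\mapsto\lambda^0$ permutes $X_r(T)$, so each weight in $(p^r-1)\rho+X(T)_+$ is uniquely of the form $\hat\lambda+p^r\nu$ with $\lambda\in X_r(T)$ and $\nu\in X(T)_+$.

Tensor products, direct summands and extensions of tilting modules are tilting, and $\Ext^1_G$ vanishes between tilting modules. In particular $T_r(\lambda)$ is a summand of $\St_r\otimes T(\lambda^0)$. A module with a good filtration that is fixed by the contravariant duality $\tau$ of \cite[II.2.12]{J} is tilting. We also need the following facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
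\item $T(\sigma)$ is projective (equivalently, injective) over $G_r$ if and only if $\sigma\in(p^r-1)\rho+X(T)_+$ \cite[II.E.8]{J}.
\item Let $P$ be tilting and projective over $G_r$. If $M$ has a good filtration, or is tilting, then the same holds for $P\otimes M^{(r)}$ (\cite[II.E.9]{J}, \cite[Lemma 2.2.1]{So1}).
\item The functor $M\mapsto\St_r\otimes M^{(r)}$ is an equivalence from the category of $G$-modules onto a sum of its blocks. The component of a $G$-module $E$ in those blocks is $\St_r\otimes\Hom_{G_r}(\St_r,E)$. The module $M$ is tilting if and only if $\St_r\otimes M^{(r)}$ is \cite[II.3.19, II.10.4, II.10.5]{J}.
\item $\St_r\otimes M$ has a good filtration if and only if $\Hom_{G_r}(T_r(\mu),M)^{(-r)}$ has one for all $\mu\in X_r(T)$ \cite[Theorem 9.2.3]{KN}.
\end{enumerate}

\subsection{}
For a $G$-module $M$ and $\mu\in X_r(T)$, define the $G$-module
$$N^r_\mu(M)=\Hom_{G_r}(L(\mu),M)^{(-r)}.$$
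Then $N^r_\mu(M\otimes Y^{(r)})\cong N^r_\mu(M)\otimes Y$ for every $G$-module $Y$, and
$$\soc_{G_r}M\cong\bigoplus_{\mu\in X_r(T)}L(\mu)\otimes N^r_\mu(M)^{(r)}$$
as $G$-modules. If $M$ is injective over $G_r$, it is the $G_rT$-injective hull of this socle, so
\begin{equation}\label{decomp}
M\cong\bigoplus_{\mu\in X_r(T)}\widehat{Q}_r(\mu)\otimes N^r_\mu(M)^{(r)}\quad\text{over }G_rT.
\end{equation}
The highest weight of $\widehat{Q}_r(\mu)$ is $\hat\mu$, and $N^r_\lambda(T_r(\lambda))\cong k$ \cite[Proposition 4.1.3]{So1}. Hence \textbf{(D1)} holds exactly when $\soc_{G_r}T_r(\lambda)=L(\lambda)$.

\begin{lemma}\label{weights}
If all weights of $M$ are $\le(p^r-1)\rho+\sigma$, then every weight $\xi$ of $\Hom_{G_r}(\St_r,M)^{(-r)}$ satisfies $p^r\xi\le\sigma$.
\end{lemma}

\begin{proof}
By (F3), $(p^r-1)\rho+p^r\xi$ is a weight of $M$.
\end{proof}

\section{Admissible Modules}

In this section we isolate the property of $\St_s$ that the main argument requires, and find other modules that share it.

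\subsection{}

\begin{defn}
A dominant weight $\gamma$ is \emph{small} if every simple root has a strictly positive (rational) coefficient in $2\rho-\gamma$. A $G$-module $S$ is \emph{admissible} if it is simple and tilting, and
$$\Ext^1_G(S,S\otimes L(\gamma))=0\quad\text{for all small }\gamma.$$
\end{defn}

A small weight satisfies $\langle\gamma,\alpha_0^\vee\rangle<2(h-1)$. The definition does not involve $r$, and the next lemma shows that it serves for all $r$ at once.

\begin{lemma}\label{small}
Let $\lambda\in X_r(T)$. Every dominant weight of $\End_{G_r}(T_r(\lambda))^{(-r)}$ is small.
\end{lemma}

\begin{proof}
This module is a summand of
$$\Hom_{G_r}\bigl(\St_r,\St_r\otimes T(\lambda^0)\otimes T(\lambda^0)^*\bigr)^{(-r)}.$$
By Lemma \ref{weights}, each of its weights $\gamma$ satisfies
$$p^r\gamma\le\lambda^0-w_0\lambda^0=2(p^r-1)\rho-(\lambda-w_0\lambda).$$
Thus $p^r(2\rho-\gamma)\ge2\rho+(\lambda-w_0\lambda)$. The coefficients of the simple roots are positive in $2\rho$, and are non-negative in the dominant weight $\lambda-w_0\lambda$.
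\end{proof}

\begin{lemma}\label{St}
Let $m\ge1$ and $\gamma\in X(T)_+$. If $\langle\gamma,\alpha_0^\vee\rangle<2p^m$, then $\St_m\otimes L(\gamma)$ is tilting.
\end{lemma}

\begin{proof}
Let $\mu\in X_m(T)$. The module $H=\Hom_{G_m}(T_m(\mu),L(\gamma))^{(-m)}$ is a summand of $\Hom_{G_m}(\St_m,T(\mu^0)^*\otimes L(\gamma))^{(-m)}$, and $T(\mu^0)^*$ has highest weight $(p^m-1)\rho-\mu$. If $L(\xi)$ is a composition factor of $H$, then $p^m\xi\le\gamma-\mu$ by Lemma \ref{weights}, whence $\langle\xi,\alpha_0^\vee\rangle\le1$. So $\xi$ is zero or minuscule, and $L(\xi)=\nabla(\xi)$. Therefore $H$ has a good filtration. By (F4) so does $\St_m\otimes L(\gamma)$, and this module is fixed by $\tau$.
\end{proof}

\begin{cor}\label{Stadm}
The module $\St_s$ is admissible.
\end{cor}

\begin{proof}
If $\gamma$ is small, then $\langle\gamma,\alpha_0^\vee\rangle<2(h-1)\le2p^s$, so $\St_s\otimes L(\gamma)$ is tilting.
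\end{proof}

\subsection{}
In this subsection $G=SL_n$, with fundamental weights $\omega_1,\dots,\omega_{n-1}$. Let $c(\sigma)\in\mathbb{Q}$ denote the coefficient of $\alpha_1$ in a weight $\sigma$, so that $c(2\rho)=n-1$. For $1\le b\le p$ put
$$\nu_b=(p-b)\sum_{1\le j<n,\ b\mid j}\omega_j.$$

\begin{lemma}\label{gap}
If $\sigma\ne\nu_b$ is a dominant weight in $W_p\cdot\nu_b$, then
$$c(\sigma-\nu_b)\ge p-b+1.$$
In particular $L(\nu_b)$ is tilting.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of integers congruent modulo $p$ to one of $0,-1,\dots,-(b-1)$. Let $0=x_1>x_2>\dots>x_n$ be the $n$ largest non-positive elements of $\Sigma$. The difference $x_j-x_{j+1}$ is $p-b+1$ if $b\mid j$, and is $1$ otherwise. So the vector $x=(x_1,\dots,x_n)$ represents $\nu_b+\rho$.

The weight $\sigma+\rho$ is represented by a strictly decreasing vector $y$, obtained by permuting the entries of $x$ and adding multiples of $p$ with sum zero. Thus all $y_i$ lie in $\Sigma$, and $\sum y_i=\sum x_i$. If $y_1\le0$, then $y_i\le x_i$ for every $i$, which forces $y=x$. Hence $y_1$ is a positive element of $\Sigma$, and
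$$c(\sigma-\nu_b)=y_1-x_1\ge p-b+1.$$
No such $\sigma$ is below $\nu_b$, so $\nabla(\nu_b)$ is simple by the linkage principle.
\end{proof}

\begin{prop}\label{typeA}
Let $u\ge0$ and $1\le b\le p$ satisfy $p^u(p-b+1)\ge n-1$. Then $S=\St_u\otimes L(\nu_b)^{(u)}$ is admissible, where $\St_0=k$.
\end{prop}

\begin{proof}
The module $S$ is simple and tilting by Lemma \ref{gap} and (F3). Let $\gamma$ be dominant, and put
$$H=\Hom_{G_u}(\St_u,\St_u\otimes L(\gamma))^{(-u)}.$$
When $u=0$ this means $H=L(\gamma)$. Every weight $\xi$ of $H$ satisfies $p^u\xi\le\gamma$ by Lemma \ref{weights}, and (F3) gives
$$\Ext^1_G(S,S\otimes L(\gamma))\cong\Ext^1_G(L(\nu_b),L(\nu_b)\otimes H).$$
Suppose that this group is not zero. Simple $G$-modules have no self-extensions, so $L(\nu_b)\otimes H$ has a composition factor $L(\sigma)$ with $\sigma\in W_p\cdot\nu_b$ and $\sigma\ne\nu_b$. Then $\sigma\le\nu_b+\xi$ for some weight $\xi$ of $H$. By Lemma \ref{gap},
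$$c(\gamma)\ge p^uc(\xi)\ge p^u(p-b+1)\ge n-1=c(2\rho),$$
so $\gamma$ is not small.
\end{proof}

\section{Decomposing Tilting Modules over $G_r$}

In this section $r\ge1$ is fixed, and we write $N_\mu$ for $N^r_\mu$.

\subsection{}
One isotypic component of the socle of $T(\hat\lambda+p^r\nu)$ can be found without any hypothesis.

\begin{lemma}\label{top}
Let $\lambda\in X_r(T)$ and $\nu\in X(T)_+$. Then $T(\hat\lambda+p^r\nu)$ is a summand of $T_r(\lambda)\otimes T(\nu)^{(r)}$, and
$$N_\lambda(T(\hat\lambda+p^r\nu))\cong T(\nu).$$
\end{lemma}

\begin{proof}
By (F2), $T_r(\lambda)\otimes T(\nu)^{(r)}$ is tilting. Its highest weight is $\hat\lambda+p^r\nu$, so $P=T(\hat\lambda+p^r\nu)$ is a summand. It follows that $N_\lambda(P)$ is a summand of $N_\lambda(T_r(\lambda))\otimes T(\nu)\cong T(\nu)$, and it suffices to show that $N_\lambda(P)\ne0$. By \eqref{decomp}, the highest weight of $P$ equals $\hat\mu+p^r\xi$ for some $\mu\in X_r(T)$ and some weight $\xi$ of $N_\mu(P)$. Then $\mu\equiv\lambda$ modulo $p^rX(T)$, so $\mu=\lambda$.
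\end{proof}

To remove the other components, we lift a projection of the socle to a $G$-endomorphism. This may be impossible for $T_r(\lambda)$ itself, but the obstruction vanishes after tensoring with the twist of an admissible module.

\begin{prop}\label{lift}
Let $S$ be admissible and $\lambda\in X_r(T)$. Then $T_r(\lambda)\otimes S^{(r)}$ has a $G$-summand whose $G_r$-socle is $L(\lambda)\otimes S^{(r)}$.
\end{prop}

\begin{proof}
Put $A=\End_{G_r}(T_r(\lambda))^{(-r)}$ and $\overline A=\End_{G_r}(\soc_{G_r}T_r(\lambda))^{(-r)}$. Restriction $A\to\overline A$ is a $G$-homomorphism, and it is surjective because $T_r(\lambda)$ is injective over $G_r$. Let $K$ be its kernel. By Lemma \ref{small}, the composition factors of $K$ have small highest weights. Admissibility gives
$$H^1(G,K\otimes\End_k(S))\cong\Ext^1_G(S,S\otimes K)=0.$$
Therefore the map
$$(A\otimes\End_k(S))^G\longrightarrow(\overline A\otimes\End_k(S))^G$$
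is surjective. With $U=T_r(\lambda)\otimes S^{(r)}$, this is the restriction map
$$\End_G(U)\longrightarrow\End_G(\soc_{G_r}U).$$
The $L(\lambda)$-isotypic component of $\soc_{G_r}U$ is $L(\lambda)\otimes S^{(r)}$, and the projection $e$ onto it is a $G$-endomorphism. Choose $f\in\End_G(U)$ restricting to $e$. For large $m$, Fitting's lemma gives $U=\ker f^m\oplus\operatorname{im}f^m$. As $f$ is nilpotent on the first summand and invertible on the second, the $G_r$-socle of $\operatorname{im}f^m$ is the image of $e$.
\end{proof}

\subsection{}
For a simple tilting module $S=T(\nu_0)$, let $X(S)$ be the set of $\nu\in X(T)_+$ such that $T(\nu)$ is a summand of $S\otimes M$ for some $G$-module $M$. Taking $M=T(\nu-\nu_0)$ shows that
\begin{equation}\label{cone}
\nu_0+X(T)_+\subseteq X(S).
\end{equation}
We may always choose $M$ to be tilting. Indeed, the evaluation map $S\otimes S^*\otimes E\to E$ is natural in $E$ and splits for $E=S\otimes M$. Hence it splits for every summand of $S\otimes M$, and so $T(\nu)$ is a summand of $S\otimes(S^*\otimes T(\nu))$ for all $\nu\in X(S)$.

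\begin{theorem}\label{general}
Let $S$ be admissible, $\lambda\in X_r(T)$ and $\nu\in X(S)$. Then
$$\soc_{G_r}T(\hat\lambda+p^r\nu)\cong L(\lambda)\otimes T(\nu)^{(r)}$$
as $G$-modules, and $T(\hat\lambda+p^r\nu)\cong\widehat{Q}_r(\lambda)\otimes T(\nu)^{(r)}$ over $G_rT$.
\end{theorem}

\begin{proof}
Choose a tilting module $Y$ such that $T(\nu)$ is a summand of $S\otimes Y$, and let $P$ be the summand given by Proposition \ref{lift}. By (F2), $E=P\otimes Y^{(r)}$ is tilting and projective over $G_r$. Also
$$N_\lambda(E)\cong S\otimes Y,\qquad N_\mu(E)=0\quad\text{for }\mu\ne\lambda.$$
By (F1) we can write $E\cong\bigoplus_iT(\hat\mu_i+p^r\sigma_i)$ with $\mu_i\in X_r(T)$ and $\sigma_i\in X(T)_+$. Lemma \ref{top} shows that $N_{\mu_i}(E)\ne0$, so every $\mu_i$ equals $\lambda$. The same lemma then gives
$$S\otimes Y\cong\bigoplus_iT(\sigma_i).$$
By the Krull--Schmidt theorem, $\nu$ is one of the $\sigma_i$. Thus $T(\hat\lambda+p^r\nu)$ is a summand of $E$, and $N_\mu$ vanishes on it for all $\mu\ne\lambda$. Both assertions now follow from Lemma \ref{top} and \eqref{decomp}.
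\end{proof}

The argument of Kildetoft and Nakano can now be applied to give a corresponding form of \textbf{(D3)}. Recall that a good $(p,r)$-filtration is a filtration with quotients $L(\lambda)\otimes\nabla(\sigma)^{(r)}$, where $\lambda\in X_r(T)$ and $\sigma\in X(T)_+$.

\begin{cor}
Let $S$ be admissible. Then $\St_r\otimes S^{(r)}\otimes L(\lambda)$ is tilting for every $\lambda\in X_r(T)$. If $M$ has a good $(p,r)$-filtration, then $\St_r\otimes S^{(r)}\otimes M$ has a good filtration.
\end{cor}

\begin{proof}
Let $\mu\in X_r(T)$ and $E=T_r(\mu)^*\otimes S^{(r)}$. Then
$$\Hom_{G_r}(T_r(\mu),L(\lambda)\otimes S^{(r)})^{(-r)}\cong N_{-w_0\lambda}(E).$$
By (F1) and (F2), $E$ is a direct sum of modules $T(\hat\eta+p^r\nu)$. For each of them, Lemma \ref{top} shows that $T(\nu)$ is a summand of $N_\eta(E)\cong N_\eta(T_r(\mu)^*)\otimes S$, so $\nu\in X(S)$. By Theorem \ref{general}, $N_{-w_0\lambda}(E)$ is tilting. The first assertion follows from (F4) and invariance under $\tau$. The second follows from the first by (F2).
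\end{proof}

\section{Main Results}

\subsection{}

\begin{proof}[Proof of Theorem \ref{A}]
(a) Apply Theorem \ref{general} to $S=\St_s$, using Corollary \ref{Stadm} and \eqref{cone}.

(b) A $G_r$-socle layer of $T_r(\lambda)$ has the form $\bigoplus_\mu L(\mu)\otimes M_\mu^{(r)}$, and the corresponding layer of $T_r(\lambda)\otimes T(\nu)^{(r)}$ is
$$\bigoplus_\mu L(\mu)\otimes(M_\mu\otimes T(\nu))^{(r)}.$$
If $L(\gamma)$ is a composition factor of $M_\mu$, then $\mu+p^r\gamma\le\hat\lambda$, so
$$\langle\gamma,\alpha_0^\vee\rangle<2(h-1)\le2p^s.$$
Since $T(\nu)$ is a summand of $\St_s\otimes T(\nu-(p^s-1)\rho)$, Lemma \ref{St} shows that $L(\gamma)\otimes T(\nu)$ is tilting. Hence $M_\mu\otimes T(\nu)$ is tilting. The required property passes to $G$-summands, and so to $T(\hat\lambda+p^r\nu)$ by Lemma \ref{top}.

(c) Put $P=T(\hat\lambda+p^r\nu)$, and let $E$ be another $G$-module with the stated properties. For $\mu\in X_r(T)$ and $Y$ tilting, the injectivity of $E$ over $G_r$ and the Lyndon--Hochschild--Serre spectral sequence give
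$$\Ext^1_G(L(\mu)\otimes Y^{(r)},E)\cong\Ext^1_G(Y,N^r_\mu(E)).$$
This is zero, since $N^r_\mu(E)$ is $T(\nu)$ or $0$. By (b), $\Ext^1_G(P/\soc_{G_r}P,E)=0$. An isomorphism of the two $G_r$-socles therefore extends to a $G$-homomorphism $P\to E$, which is necessarily injective. Both modules are $G_r$-injective hulls of their socles, so they have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $1\le b\le p$ and $p-b+1=n-1$. By Proposition \ref{typeA} with $u=0$, the module $L(\nu_b)$ is admissible. As $p-b=n-2$, the hypothesis on $\nu$ says that $\nu\in\nu_b+X(T)_+$. Now use \eqref{cone} and Theorem \ref{general}.
\end{proof}

\begin{cor}\label{char}
Let $\lambda=\sum_{i=0}^{r-1}p^i\lambda_i$ with $\lambda_i\in X_1(T)$, and let $\nu\in(p^s-1)\rho+X(T)_+$. Then
$$\ch T(\hat\lambda+p^r\nu)=\bigl(\ch T(\nu)\bigr)^{(r)}\prod_{i=0}^{r-1}\bigl(\ch\widehat{Q}_1(\lambda_i)\bigr)^{(i)}.$$
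Furthermore, \textup{\textbf{(D1)}} and \textup{\textbf{(D2)}} are equivalent for each $\lambda\in X_r(T)$.
\end{cor}

\begin{proof}
The set $(p^s-1)\rho+X(T)_+$ is stable under $\sigma\mapsto2(p-1)\rho+w_0\lambda_i+p\sigma$. So the formula follows by applying the case $r=1$ of Theorem \ref{A}(a) repeatedly.

Suppose that \textbf{(D1)} holds, and let $\sigma$ be dominant. By Lemma \ref{top}, the summand $T(\hat\lambda+p^r\sigma)$ of $T_r(\lambda)\otimes T(\sigma)^{(r)}$ contains the whole $G_r$-socle. This gives \textbf{(D2)}, as in \cite{D}. Conversely, comparing \textbf{(D2)} with Theorem \ref{A}(a) shows that $\dim T_r(\lambda)=\dim\widehat{Q}_r(\lambda)$, and \textbf{(D1)} follows from \eqref{decomp}.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{B}]
Put $t=r-s$ and $\nu=2(p^s-1)\rho+w_0\lambda''$. Then $\nu\in(p^s-1)\rho+X(T)_+$, $T(\nu)=T_s(\lambda'')$, and
$$2(p^r-1)\rho+w_0\lambda=\bigl(2(p^t-1)\rho+w_0\lambda'\bigr)+p^t\nu.$$
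Theorem \ref{A}(a), with $t$ in place of $r$, gives
\begin{equation}\label{soct}
\soc_{G_t}T_r(\lambda)\cong L(\lambda')\otimes T_s(\lambda'')^{(t)}.
\end{equation}
Let $\mu=\mu'+p^t\mu''$ with $\mu'\in X_t(T)$ and $\mu''\in X_s(T)$. Since $L(\mu)\cong L(\mu')\otimes L(\mu'')^{(t)}$, we have $N^r_\mu\cong N^s_{\mu''}\circ N^t_{\mu'}$. Hence $N^r_\mu(T_r(\lambda))$ is $N^s_{\mu''}(T_s(\lambda''))$ if $\mu'=\lambda'$, and is zero otherwise. This proves the formula for the socle, and with it the assertion about \textbf{(D1)}. The assertion about \textbf{(D2)} follows by Corollary \ref{char}.

For the other two statements we make two observations. First, if $\mu\in X_t(T)$, then $\langle\mu,\alpha_0^\vee\rangle<p^t(h-1)\le p^r$. By Lemma \ref{St} and (F2),
\begin{equation}\label{low}
\St_r\otimes L(\mu)\otimes Y^{(t)}\ \text{is tilting for all }\mu\in X_t(T)\text{ and all tilting }Y.
\end{equation}
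Second, $L(\lambda')\otimes T((p^t-1)\rho-\lambda')$ has highest weight $(p^t-1)\rho$. Since $\St_t$ is both the Weyl module and the induced module of that weight, it is a summand. Also $\St_t$ is self-dual, and hence a summand of $\St_t^{\otimes3}$. So for the tilting module $Z=\St_t\otimes T((p^t-1)\rho-\lambda')$,
\begin{equation}\label{cancel}
\St_t\ \text{is a summand of}\ Z\otimes\St_t\otimes L(\lambda').
\end{equation}

We turn to \textbf{(D3)}. With $M=\St_s\otimes L(\lambda'')$, we have
$$\St_r\otimes L(\lambda)\cong\St_t\otimes L(\lambda')\otimes M^{(t)}.$$
If this is tilting, then $\St_t\otimes M^{(t)}$ is tilting by \eqref{cancel}, and $M$ is tilting by (F3). Conversely, suppose that $M$ is tilting. By \eqref{low}, so is
$$\St_r\otimes L(\lambda')\otimes(\St_s\otimes M)^{(t)}\cong\St_t\otimes L(\lambda')\otimes\bigl(\St_s^{\otimes3}\otimes L(\lambda'')\bigr)^{(t)},$$
and $\St_r\otimes L(\lambda)$ is a summand of this module.

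Finally consider \textbf{(D4)}. Let $\iota:L(\lambda'')\to T_s(\lambda'')$ be the inclusion. By \eqref{soct}, the inclusion of $L(\lambda)$ in $T_r(\lambda)$ is the composite
$$L(\lambda')\otimes L(\lambda'')^{(t)}\xrightarrow{\ i\ }L(\lambda')\otimes T_s(\lambda'')^{(t)}\xrightarrow{\ j\ }T_r(\lambda),\qquad i=1\otimes\iota^{(t)}.$$
Theorem \ref{A}(b) and \eqref{low} show that the source and the cokernel of $\St_r\otimes j$ are tilting, so $\St_r\otimes j$ splits. Thus \textbf{(D4)} holds for $\lambda$ if and only if the map
$$\St_r\otimes i=\St_t\otimes L(\lambda')\otimes(\St_s\otimes\iota)^{(t)}$$
splits. It certainly does if $\St_s\otimes\iota$ splits. Conversely, if it splits, then $\St_t\otimes(\St_s\otimes\iota)^{(t)}$ splits by \eqref{cancel}, and $\St_s\otimes\iota$ splits by (F3).
\end{proof}

\begin{cor}
For each of \textup{\textbf{(D1)}--\textbf{(D4)}}, the proportion of weights in $X_r(T)$ at which it holds is the same for all $r\ge s$. If $p\ge h-1$, then each of these statements holds at $\sum_{i=0}^{r-1}p^i\lambda_i\in X_r(T)$ if and only if it holds at the leading digit $\lambda_{r-1}\in X_1(T)$.
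\end{cor}

\begin{remark}
Some restriction on $\nu$ in Theorem \ref{A} is necessary, since for $\nu=0$ part (a) is \textbf{(D1)}. The counterexamples of \cite{BNPS2,BNPS3} also persist for all large $r$. Suppose that \textbf{(D1)} fails at $\mu\in X_1(T)$, and let $\lambda''=(p^{s-1}-1)\rho+p^{s-1}\mu$. By (F3), $T_s(\lambda'')\cong\St_{s-1}\otimes T_1(\mu)^{(s-1)}$, which is decomposable over $G_s$. By Theorem \ref{B}, \textbf{(D1)} then fails at every weight whose leading digits are those of $\lambda''$. On the other hand, it holds at every weight whose $s$ leading digits all equal $(p-1)\rho$, even if each of its other digits is $\mu$.
\end{remark}

\end{document}
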